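\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbC}{\mathbb C}\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
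\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}[1]{\langle #1\rangle}
\newcommand{\Xf}{X^{\mathrm{fl}}}
\newcommand{\Xr}{X^{\mathrm{rig}}}

\title[Equivariant resolutions and the KL-Schubert basis]{Equivariant resolutions and the Kazhdan-Lusztig\\ Schubert basis of partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every flag variety $G/P$, which elements of the KL-Schubert basis of torus-equivariant hyperbolic cohomology are classes of equivariant resolutions of the corresponding Schubert varieties. This happens if and only if an explicit open subset of the Schubert variety, defined by the complexity of the torus action, has a small resolution. The theorem extends the Smoothness Conjecture and the theorem on Zelevinsky's resolutions, both proved by Lenart, Su, Zainoulline and Zhong, to their exact range. In $G/B$, every Schubert variety has an equivariant resolution whose class is the KL-Schubert class plus an explicit term, which vanishes in simply laced types. In partial flag varieties the torus action gives a further obstruction, already for $SL_5$. The main tool is a degree formula in equivariant $K$-theory.
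\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group with a Borel subgroup $B$, a maximal torus $T\subset B$, and a parabolic subgroup $P\supset B$. A Schubert variety $X(w)\subset G/P$ has a canonical class in equivariant cohomology and in equivariant $K$-theory, and any equivariant resolution of singularities computes this class. In a general oriented cohomology theory, different resolutions give different classes.

For hyperbolic cohomology $\fh$, Lenart, Zainoulline and Zhong \cite{LZ17,LZZ20} used the Kazhdan-Lusztig basis of the Hecke algebra to define canonical classes $\KL_w\in\fh_T(G/P)$, the KL-Schubert classes. They conjectured that $\KL_w=[X(w)]$ when $X(w)$ is smooth. This Smoothness Conjecture was proved by Lenart, Su, Zainoulline and Zhong \cite{LSZZ23}, who also showed that in type $A$ Grassmannians $\KL_w$ is the class of any of Zelevinsky's small resolutions. Duality and restriction formulas for these classes were recently obtained in \cite{LZZ26}. Many Schubert varieties have no small resolution, so one is led to ask exactly when $\KL_w$ is the class of a $T$-equivariant resolution of $X(w)$.

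Our first main result, Theorem~\ref{thm:main}, answers this question for all $G/P$. Let $c(v)=\ell(v)-|\supp v|$, where $\supp v$ is the set of simple reflections in a reduced word for $v$. Call $v\le w$ \emph{flexible} if $c(w)-c(v)\ge3$, or if $c(w)-c(v)=2$ and $v$ is the largest element below $w$ with its support. Then $\KL_w$ is the class of a $T$-equivariant resolution if and only if
\[
X(w)\setminus\bigcup_{v\text{ flexible}}X(v)
\]
has a small resolution. The resolution can be chosen to be an isomorphism over the smooth locus, so the Smoothness Conjecture is a special case. Along the way we show that every small resolution, in any $G/P$, has the class $\KL_w$, see Corollary~\ref{cor:small}.

Our second main result, Theorem~\ref{thm:GB}, concerns $G/B$ and has no hypothesis on $w$. It provides a $T$-equivariant resolution whose class is $\KL_w$ plus an explicit contribution of the singularities of codimension two. In simply laced types, the whole KL-Schubert basis of $\fh_T(G/B)$ therefore consists of classes of equivariant resolutions. This fails for partial flag varieties of $SL_5$, see Example~\ref{exa:quadric}. In particular, the answer to our question is not determined by the singularities alone.

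The proof goes as follows. By Riemann-Roch, the problem is one about motivic Chern classes. Blowing up a smooth center adds a positive multiple of the class of the center, and families of curves of genus two supply the opposite sign. The flexible elements are those over which the torus action leaves room for such families. Over the generic point of an invariant subvariety, we use them to cancel the difference between the class of a resolution and $\KL_w$. To continue by induction, we need to know that the remaining difference comes from invariant cycles with smaller support. This is the degree formula, Theorem~\ref{thm:degree}, in which the main difficulty is caused by disconnected stabilizers. Over the other Schubert cells, the general fibers of an equivariant resolution have no odd cohomology, and no cancellation is possible.

That small resolutions compute the Hirzebruch class of intersection homology is known in the non-equivariant setting \cite{CMS08}, see also \cite{To00}. Blow-ups have been used to adjust Chern numbers and Hodge numbers, for instance in \cite{J04,PS19}. Our degree formula is modeled on that of Levine and Morel \cite{LM07}, and its proof uses ideas on torus quotients from \cite{KSZ91,AH06}. The proof depends on the list of stabilizers of $T$ in $G/P$, and we make no claim about Kac-Moody flag varieties.

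In Section~2 we translate the problem into $K$-theory and treat small resolutions. In Section~3 we prove the degree formula. In Section~4 we change the class of a resolution by blow-ups. In Section~5 we prove Theorem~\ref{thm:main}, and in Section~6 we apply our results to complete flag varieties.

\section{KL-Schubert classes and motivic Chern classes}

In this section we compare hyperbolic cohomology with $K$-theory, and compute the classes of $B$-equivariant resolutions.

\subsubsection*{Notation}
Let $G$ be simple and simply connected; for the semisimple case see Remark~\ref{rem:ss}. Let $\Phi$ be the root system, $\Pi$ the set of simple roots, $J\subset\Pi$, and $M=G/P_J$. The letters $u,v,w$ denote minimal length representatives of $W/W_J$, and also the corresponding fixed points of $M$. We omit $J$ from the notation for the Schubert cells $X(v)^\circ$, their closures $X(v)$, and the parabolic Kazhdan-Lusztig polynomials $P_{v,w}$. The latter are the Poincar\'e polynomials of the intersection cohomology stalks \cite{KL80}, and $2\deg P_{v,w}<\ell(w)-\ell(v)$ for $v<w$. Schubert varieties are normal with rational singularities. We fix
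\[
X=X(w)\,,\qquad d=\ell(w)\,,\qquad A=T/Z(G)\,.
\]

Varieties are complex and quasi-projective. \emph{Unless stated otherwise, all varieties, subvarieties, maps and bundles are $A$-equivariant.} A \emph{resolution} is a projective birational morphism from a smooth variety. It is \emph{strict} if it is an isomorphism over the smooth locus. It is \emph{small} if, for every $i>0$, the fibers of dimension $i$ occur in codimension greater than $2i$. We freely use equivariant completion, and equivariant resolution of singularities and of rational maps by blow-ups with smooth centers \cite{BM97}.

An irreducible variety $V$ has a generic stabilizer $A_V$, and a dense open subset of the form $A/A_V\times Q$ with trivial action on $Q$. Its \emph{complexity} is $c(V)=\dim Q$.

Put $q=t^{-2}$ and $[m]=1+q+\dots+q^{m-1}$. Let $\cP_k$ be the group of all $p\in\bbZ[q]$ with $q^kp(q^{-1})=p(q)$. Homogenizing identifies $\bigoplus_k\cP_k$ with the ring of symmetric polynomials in two variables. Hence the products $[2]^i[3]^j$ with $i+2j=k$ form a basis of $\cP_k$, and
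\begin{equation}\label{eq:split}
\{p\in\bbZ[q]\mid\deg p\le k\}=\cP_k\oplus\cP_{k-1}\,.
\end{equation}

\subsubsection*{Motivic Chern classes}
For a variety $V$ over $M$, let $\mc V=\MC_{-q}[V\to M]\in K_A(M)[q]$ be its motivic Chern class \cite{BSY10,FRW21,AMSS19}. It is additive in $V$. For smooth projective $V$ it is the push-forward of $\la_{-q}(\Omega_V)=\sum_i(-q)^i[\Omega^i_V]$. We write $\chi(F)$ for the analogous class over a point, so $\chi(\bbA^1)=q$. A connected group acts trivially on Hodge cohomology, so $\chi(F)\in\bbZ[q]$ and $\mc{F\times V}=\chi(F)\mc V$. A $\bbP^{m-1}$-bundle over $V$ has the class $[m]\mc V$. Thus, if $Z'$ is the blow-up of a smooth variety $Z$ along a smooth center $V$ of codimension $m$, then
\begin{equation}\label{eq:blow}
\mc{Z'}=\mc Z+q[m-1]\mc V\,.
\end{equation}

Define $\cI_v=\sum_{u\le v}P_{u,v}(q)\mc{X(u)^\circ}$. These classes are linearly independent over $\bbZ[q]$. Let $\cD$ be Serre-Grothendieck duality, extended by $\cD(q)=q^{-1}$. For smooth irreducible projective $V$ we have
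\begin{equation}\label{eq:dual}
q^{\dim V}\cD\mc V=\mc V\,,\qquad q^{\ell(v)}\cD\cI_v=\cI_v\,.
\end{equation}
The second identity is proved in \cite[\S4]{LSZZ23}, where $t^{\ell(v)}\cI_v$ is denoted by $C^J_v$.

\subsubsection*{Hyperbolic cohomology}
Let $\mu=t+t^{-1}$ and $a=t/\mu$. The theory $\fh$ is obtained from algebraic cobordism by specializing to the formal group law $(x+y-xy)/(1-\mu^{-2}xy)$ over $\bbZ[t^{\pm1},\mu^{-1}]$. For smooth projective $V$ over $M$, let $[V]\in\fh_T(M)$ be the push-forward of $1$. The series
\[
g(x)=\frac{(1-t^2)x}{x-(t^2+1)}
\]
is a morphism from this law to the multiplicative one. It induces a homomorphism $\psi$ between the corresponding twisted group algebras. For $G/B$ one defines $\KL_v=\mu^{-\ell(v)}\psi(\gamma_v)\odot\mathrm{pt}_e$, where $\gamma_v$ is the Kazhdan-Lusztig basis element and $\odot$ is the left action. For general $J$, the class $\KL_v$ is determined by $\pi^*\KL_v=\KL_{vw_J}$, where $\pi\colon G/B\to M$ and $w_J$ is the longest element of $W_J$. See \cite[\S5]{LSZZ23}.

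Let $\fh'$ be the same theory with coefficients in $\bbQ(t)$. Since $\fh_T(M)$ is free over $\fh_T(\mathrm{pt})$, it embeds in $\fh'_T(M)$.

\begin{lem}\label{lem:RR}
There is an injective $\bbZ[t^{\pm1}]$-linear map $\Psi\colon K_A(M)[t^{\pm1}]\to\fh'_T(M)$ such that, for all $v$ and all smooth irreducible projective $V$ over $M$,
\[
[V]=a^{\dim V}\Psi\mc V\,,\qquad \KL_v=a^{\ell(v)}\Psi(\cI_v)\,.
\]
\end{lem}

\begin{proof}
Let $\ch$ be the ring homomorphism with $\ch(1-L^\vee)=g(c_1(L))$ for line bundles $L$, and let $\td$ be the multiplicative class of $x/g(x)$. Put $\Psi=\ch(-)\td(T_M)$. The theory $\fh'$ is a twist of Chow theory \cite[\S4.1]{LM07}, and $\ch$ is the usual Chern character up to a rescaling of degrees. So $\Psi$ is injective. By Grothendieck-Riemann-Roch, applied to the Borel construction, it commutes with push-forwards. The identity $(1-q+qg(x))\,x/g(x)=a^{-1}$ gives $\ch(\la_{-q}\Omega_V)\td(T_V)=a^{-\dim V}$, which proves the first formula.

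On coefficients $\ch$ equals $\psi$, and $\Psi$ preserves the classes of fixed points. For $G/B$ this gives $\Psi(\gamma_v\odot\mathrm{pt}_e)=\psi(\gamma_v)\odot\mathrm{pt}_e$. Since $\gamma_v\odot\mathrm{pt}_e=t^{\ell(v)}\cI_v$ by \cite[\S4]{LSZZ23}, the second formula holds for $G/B$. In general, the first formula and base change give $\pi^*\Psi\mc V=a^{\ell(w_J)}\Psi\mc{V\times_MG/B}$ for smooth projective $V$, and hence for all $V$. The polynomial $P_{u,v}$ is the ordinary Kazhdan-Lusztig polynomial of $(uz,vw_J)$ for every $z\in W_J$. So the second formula follows from the case of $G/B$.
\end{proof}

\subsubsection*{$B$-equivariant resolutions}

\begin{prop}\label{prop:B}
Let $f\colon Z\to X$ be a $B$-equivariant resolution. Then $\mc Z=\cI_w+\sum_{v<w}p_v\cI_v$, where the polynomials $p_v\in q\cP_{d-\ell(v)-2}$ are determined by
\begin{equation}\label{eq:pv}
\chi(f^{-1}(v))=P_{v,w}+\sum_{v\le u<w}p_uP_{v,u}\,.
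\end{equation}
If $f$ is small over a $B$-stable open set containing $v$, then $p_v=0$.
\end{prop}

\begin{proof}
A unipotent subgroup of $B$ normalized by $T$ acts simply transitively on $X(v)^\circ$. So the preimage of this cell is $X(v)^\circ\times f^{-1}(v)$, which gives the expansion and \eqref{eq:pv}. Put $n=d-\ell(v)$. By \eqref{eq:dual} we have $p_v\in\cP_n$. Since $\dim f^{-1}(v)<n$, equation \eqref{eq:pv} gives $\deg p_v<n$, so $p_v\in q\cP_{n-2}$. In the small case, descending induction gives $p_v=\chi(f^{-1}(v))-P_{v,w}$. This element of $\cP_n$ has degree less than $n/2$, so it is zero.
\end{proof}

\begin{lem}\label{lem:extend}
{\rm (1)} A small resolution of an open set $\Omega\subset X$, with no equivariance assumed, extends to a $B$-equivariant strict small resolution of $B\Omega$.

{\rm (2)} A $B$-equivariant strict resolution of a $B$-stable open set extends to one of $X$.
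\end{lem}

\begin{proof}
(1) There are no exceptional divisors, so the push-forward of a relatively very ample line bundle is a divisorial sheaf $\cO_X(D)|_\Omega$, and the resolution is its blow-up. We may take $D$ to be $B$-stable, because the Schubert divisors generate the class group of $X$. The blow-up of $\cO_X(D)$ is $B$-equivariant, so it is a small resolution over $B\Omega$. It is an isomorphism wherever $D$ is Cartier.

(2) Glue the resolution with the identity of the smooth locus. A relatively ample line bundle extends to the resulting smooth variety, and remains relatively ample. Now complete and resolve $B$-equivariantly.
\end{proof}

Lemma~\ref{lem:RR}, Proposition~\ref{prop:B} and Lemma~\ref{lem:extend}~(1) give the following.

\begin{cor}\label{cor:small}
Every small resolution $Z\to X(w)$ is $B$-equivariant, and $[Z]=\KL_w$ in $\fh_T(M)$.
\end{cor}

\section{A degree formula in equivariant $K$-theory}

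In this section we show that a combination of cycles which vanishes at the generic point of a subvariety can be replaced by cycles with smaller support.

\subsubsection*{Cycles}
Let $Y\subset M$ be closed, and let $G^A(Y)$ be the Grothendieck group of equivariant coherent sheaves on $Y$. A \emph{cycle} over $Y$ is a morphism $f\colon V\to Y$ with $V$ smooth, irreducible and projective. The classes $\mc V$ and $\{V\}=[Rf_*\cO_V]$ are defined in $G^A(Y)[q]$, and $\{V\}$ is a birational invariant. We write $\xi\sim\xi'$ if two classes have the same image in $K_A(M)[q]$. Define, summing over all cycles,
\[
\cF_j(Y)=\sum_{\dim V\le j}\bbZ\{V\}\,,\qquad
\cH_k(Y)=\sum_V\cP_{k-\dim V}\mc V\,,\qquad
\cG_k(Y)=\cH_k(Y)+\cH_{k-1}(Y)\,.
\]
By \eqref{eq:split}, the group $\cG_k(Y)$ is generated by the classes $q^i\mc V$ with $i\ge0$ and $i+\dim V\le k$.

\begin{lem}\label{lem:selfdual}
If the image of $\eta\in\cG_k(Y)$ in $K_A(M)[q]$ is fixed by $q^k\cD$, then $\eta$ is equivalent to an element of $\cH_k(Y)$. In particular, $\cI_v$ lies in the image of $\cH_{\ell(v)}(X(v))$.
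\end{lem}

\begin{proof}
Write $\eta=\eta_k+\eta_{k-1}$ with $\eta_i\in\cH_i(Y)$. By \eqref{eq:dual} we get $(1-q)\eta_{k-1}\sim0$, so $\eta_{k-1}\sim0$. The class $\cI_v$ comes from $\cG_{\ell(v)}(X(v))$, by additivity and the bound on $\deg P_{u,v}$.
\end{proof}

Now let $Y$ be irreducible, and put $\Gamma_Y=A_Y/A_Y^\circ$. The fiber at a general point defines a map $\rk\colon G^A(Y)\to\Rep(A_Y)$ to the representation ring. If a cycle $V$ has general fiber $F$, possibly empty, then generic smoothness gives
\begin{equation}\label{eq:rk}
\rk\mc V=(1-q)^{\dim Y}\chi_Y(F)\,,\qquad
\chi_Y(F)=\sum_{i,j}(-1)^{i+j}[H^j(F,\Omega^i_F)]\,q^i\in\Rep(\Gamma_Y)[q]\,.
\end{equation}
Conversely, let $F$ be a smooth projective $\Gamma_Y$-variety whose components are permuted transitively. Over the open set $A/A_Y\times Q$ of $Y$ we have the family $(A\times^{A_Y}F)\times Q$. We denote by $Y_F$ a completion of it to a cycle.

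\subsubsection*{Stabilizers and standard fibers}

\begin{lem}\label{lem:stab}
Either every character of $\Gamma_Y$ has order $1$, $2$, $3$, $4$ or $6$, or $A_Y\cong\bbZ/5$.
\end{lem}

\begin{proof}
The variety $M$ is covered by $A$-modules whose weights are roots. So the character group of $A_Y$ is $\bbZ\Phi/\bbZ\Phi'$ for a closed subsystem $\Phi'$. Its torsion subgroup is $\bbZ\Phi''/\bbZ\Phi'$, where $\Phi''=\Phi\cap\bbQ\Phi'$ is a Levi subsystem. At most one component of $\Phi''$ is not of type $A$, and components of type $A$ contribute nothing. By the classification of subsystems of maximal rank \cite{BdS49}, the remaining component gives exponent at most $2$, except in the following cases.
\[
\begin{array}{c|l}
\text{exponent}&\text{subsystems}\\ \hline
3&A_2\subset G_2;\quad A_2^2\subset F_4;\quad A_2^3\subset E_6;\quad A_5A_2\subset E_7;\quad A_8,\,E_6A_2,\,A_2^4\subset E_8\\
4&A_3A_1\subset F_4;\quad A_3^2A_1\subset E_7;\quad A_7A_1,\,D_5A_3,\,A_3^2A_1^2\subset E_8\\
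5&A_4^2\subset E_8\\
6&A_5A_2A_1\subset E_8
\end{array}
\]
For $A_4^2\subset E_8$ we have $\Phi=\Phi''$, and the quotient is $\bbZ/5$.
\end{proof}

Let $\sigma$ be a character of $\Gamma_Y$ of order $m$, and let $\bbA^1_\sigma$ be the corresponding line, with coordinate $z$. The \emph{standard fibers} attached to $\sigma$ are the following smooth projective $\Gamma_Y$-varieties.
\begin{enumerate}
\item The orbit $O_\sigma=\Gamma_Y/\ker\sigma$, and $O_\sigma\times C_2$, where $C_2$ is a curve of genus two with trivial action.
\item If $m=3,4,5$, the curve $z^m=x(x-1)$. If $m=6$, the curve $z^6=x^2(x-1)^3$.
\item If $m=5$, the K3 surface $y^2=1+x^6+z^5$, a double plane branched along a smooth sextic.
\end{enumerate}
Those in (1) and (2) are birational to subvarieties of $\bbA^1_\sigma\times\bbA^1$. For $O_\sigma\times C_2$, take the translates of a general plane model of $C_2$. The one in (3) is birational to a subvariety of $\bbA^1_\sigma\times\bbA^2$.

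Call a virtual character \emph{rational} if it is Galois invariant. By M\"obius inversion, the characters $\chi_Y(O_\sigma)=1+\sigma+\dots+\sigma^{m-1}$ generate the group of rational characters. Let
\[
\cM_k=\{p\in\Rep(\Gamma_Y)[q]\mid q^k\bar p(q^{-1})=p(q),\ p(1)\text{ is rational}\}\,,
\]
where the bar denotes the dual representation. By Serre duality and the Hodge decomposition, $\rk\cH_{\dim Y+k}(Y)\subset(1-q)^{\dim Y}\cM_k$.

\begin{lem}\label{lem:fibers}
We have $\cM_k=\sum_F\cP_{k-\dim F}\,\chi_Y(F)$, where $F$ runs over the standard fibers. The constant terms of these $\chi_Y(F)$ generate the group $\Rep(\Gamma_Y)$.
\end{lem}

\begin{proof}
The sum contains $\cP_k$ times every rational character. We work modulo these elements, one Galois orbit of characters at a time. There is nothing to prove for $m\le2$.

For $m=3,4,6$ the curves in (2) are elliptic, and one of them has $\chi_Y=1+q-(\sigma+q\bar\sigma)$. The coefficient of $\sigma$ in an element of $\cM_k$ determines that of $\bar\sigma$. Write it as $p+p'$ according to \eqref{eq:split}. Then these two terms add up to $p(\sigma+\bar\sigma)+p'(\sigma+q\bar\sigma)$.

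For $m=5$, the nontrivial part of an element of $\cM_k$ is determined by the coefficients $(p_1,p_2)$ of $\sigma,\sigma^2$, and $p_1(1)=p_2(1)$. The curve in (2) has the holomorphic forms $dz/(2x-1)$ and $z\,dz/(2x-1)$. So two of its Galois conjugates give the pairs $-(1,1)$ and $-(1,q)$ in $\cM_1$. The K3 surface has the form $dx\,dz/y$, and the four nontrivial characters have a common multiplicity $e$ in $H^2$. So one conjugate gives $(eq,1+(e-1)q)$ in $\cM_2$. Thus we obtain $(1,1)$ in $\cM_0$ and $\cM_1$, and $(0,1-q)$ in $\cM_1$ and $\cM_2$. Write $(p_1,p_2)=p_1(1,1)+p_3(0,1-q)$ and apply \eqref{eq:split} to $p_1$ and $p_3$.

Finally, the constant terms include $1$, the characters $1+\sigma$ for $m=2,5$, and the characters $1-\sigma$ for $m=3,4,6$.
\end{proof}

\subsubsection*{Toroidal models}
Let $V$ be an irreducible variety mapping to a projective variety $M'$, which carries a very ample equivariant line bundle $L$. Write $V$ birationally as $A/A_V\times Q$, with $Q$ smooth and projective. After blowing up $Q$, the map $Q\to M'$ is a morphism, and the sections of $L$ of each weight $\kappa$ generate either $0$ or $L|_Q(-D_\kappa)$, where all $D_\kappa$ are supported on a simple normal crossing divisor $\partial$. Multiply $Q$ by a smooth projective toric variety of $A/A_V$. The rational map from this product to $M'$ has a monomial base ideal, so it is resolved by blowing up boundary strata. We obtain a \emph{toroidal model} $\bar V\to M'$, with a morphism $p\colon\bar V\to Q$ and a simple normal crossing boundary $\bar\partial$. Its logarithmic cotangent bundle is the sum of $p^*\Omega_Q(\log\partial)$ and a trivial bundle.

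\begin{lem}\label{lem:graded}
For every closed $Y\subset M$ we have $\cG_k(Y)=\bigoplus_{j=0}^k(1-q)^j\cF_j(Y)$.
\end{lem}

\begin{proof}
Both inclusions follow by induction from the following statement about a cycle $V$ of dimension $e$, which we also prove by induction:
\begin{equation}\label{eq:graded}
\mc V\in(1-q)^e\bigl(\{V\}+\cF_{e-1}(Y)\bigr)+\sum_{j<e}(1-q)^j\cF_j(Y)\,.
\end{equation}
Take a toroidal model with $M'=V$. We may arrange that $\Omega_Q(\log\partial)$ is generated by logarithmic differentials of units. To do so, take $H$ sufficiently ample, and add to $\partial$ enough general members of $|H|$ and of $|H-\partial_i|$ for each component $\partial_i$. Then $\cE=\Omega_{\bar V}(\log\bar\partial)$ is generated by invariant sections. So it is pulled back from a Grassmannian by an invariant morphism.

The motivic Chern class of $\bar V\setminus\bar\partial$ in $\bar V$ is $\cO(-\bar\partial)\otimes\la_{-q}\cE$. By additivity in $K_A(V)[q]$, its push-forward differs from $\mc V$ by classes of cycles of smaller dimension.

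The splitting principle and the identity $1-q\ell=(1-\ell)+(1-q)\ell$ give $\la_{-q}\cE=\sum_{j\le e}(1-q)^jc_j$. Here $c_e=\det\cE$, and $c_j$ is pulled back from a class of codimension at least $e-j$ on the Grassmannian. Expand that class in structure sheaves of Schubert varieties, and pull back general translates of their resolutions. By Kleiman's theorem, we obtain smooth projective varieties of dimension at most $j$, transversal to all strata of $\bar\partial$. Since $\cO(-\bar\partial)$ is the alternating sum of the structure sheaves of the closed strata, \eqref{eq:graded} follows.
\end{proof}

\subsubsection*{Hilbert functions}
From now on let $L$ be the anticanonical bundle of $M$. The \emph{Hilbert function} of $\xi\in K_A(M)$ assigns to $m\ge1$ and $\la\in X^*(A)$ the multiplicity $\chi(M,\xi\otimes L^m)_\la$ of the weight $\la$ in the Euler characteristic. The fibers of $L$ at the fixed points have distinct weights. So, by the localization formula, the Hilbert function determines $\xi$.

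It is convenient to allow more classes. Let $\Gamma$ be a finite abelian group with a character $\sigma$, and let $V$ be a smooth projective $A\times\Gamma$-variety with a $\Gamma$-invariant map to $Y$. Let $\cT(Y)\subset G^A(Y)$ be the group generated by all classes $(\sigma\otimes\{V\})^\Gamma$ obtained in this way.

\begin{lem}\label{lem:twisted}
If $Y$ is irreducible and $\xi\in\cT(Y)$ has $\rk\xi=0$, then $\xi$ is equivalent to an element of $\cT(Y')$ for some closed $Y'\subsetneq Y$.
\end{lem}

\begin{proof}
\emph{Step 1: a cover with connected stabilizers.} The ring $\cS=\bigoplus_mH^0(M,L^m)$ is graded by $\bbZ\oplus X^*(A)$, and generated by $H^0(M,L)$. For $x\in M$, the degrees of the homogeneous elements not vanishing at $x$ form a monoid. Only finitely many monoids occur. The monoid generates a lattice $\Lambda_x$ with quotient $X^*(A_x)$. The torsion of this quotient is killed by $60$, by Lemma~\ref{lem:stab}. Hence the saturation of $\Lambda_x$ is generated by elements $\delta$ such that $60\delta$ lies in the monoid.

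Choose finitely many $s_i\in\cS$, of degrees $60\delta_i$, such that for every $x$ the $\delta_i$ with $s_i(x)\ne0$ generate this saturation. Put
\[
\wt M=\bigl(\Proj\cS[y_1,y_2,\dots]/(y_i^{60}-s_i)\bigr)_{\mathrm{red}}\,,\qquad\deg y_i=\delta_i\,.
\]
All stabilizers of $A$ on $\wt M$ are connected. Moreover, $M=\wt M/\Gamma_1$ for a finite abelian group $\Gamma_1$ commuting with $A$.

For $x\in\wt M$, let $\Delta(x)$ be the convex hull of the weights in $H^0(M,L)$ not vanishing at $x$, and let $\Delta^\circ(x)$ be its relative interior. For $\theta\in X^*(A)_\bbQ$, let $\wt M_\theta$ be the geometric invariant theory quotient of the semistable set $\{x\mid\theta\in\Delta(x)\}$. There are finitely many such sets. The closed orbits in this set are those with $\theta\in\Delta^\circ(x)$. Since the stabilizers are connected, the twist of $L^m$ by $-\la$ descends to a line bundle $L_{m,\la}$ on $\wt M_{\la/m}$.

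\emph{Step 2: the Hilbert function of a family of orbits.} Let $\Gamma$ be a finite abelian group acting on $\wt M$ through $\Gamma_1$. Let $V$ be a smooth projective $A\times\Gamma$-variety over $\wt M$. Assume that $\Gamma$ permutes its components transitively, and that a general $A$-orbit maps injectively, with polytope $\Delta$. Let $Q$ be a smooth projective $\Gamma$-equivariant model of $V/A$, such that $Q\to\wt M_\theta$ is a morphism for all rational $\theta\in\Delta$. We claim that
\begin{equation}\label{eq:QR}
\chi(V,L^m)_\la=1_\Delta(\la/m)\,\chi(Q,L_{m,\la})\quad\text{in }\Rep(\Gamma)\,,
\end{equation}
where $1_\Delta$ is the indicator function.

We may assume that $p\colon V\to Q$ is a morphism. For $\la/m\in\Delta$, there is a canonical identification of $(p_*L^m)_\la$ with $L_{m,\la}$ at the generic points. It suffices to show that it extends to an isomorphism $(Rp_*L^m)_\la\cong L_{m,\la}$, and that $(Rp_*L^m)_\la=0$ for the other $\la$. This statement does not involve $\Gamma$, and it descends along birational morphisms of smooth varieties. So we check it on a toroidal model over $M$.

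\'Etale locally on $Q$, near $e$ branches of $\partial$, the morphism $p$ is toric. The bundle $L$ is toric and globally generated, with polyhedron
\[
P=\mathrm{conv}\{(\kappa,\ord D_\kappa)\}+(0\times\bbR^e_{\ge0})\,.
\]
Hence $R^ip_*L^m=0$ for $i>0$, and $p_*L^m$ is spanned by the lattice points of $mP$. The slice of $mP$ over $\la$ is empty unless $\la/m\in\Delta$. In that case $\la\in m\kappa+X^*(A/A_V)$, because $A_V$ is connected. Also $L_{m,\la}=L^m|_Q(-D)$ for an integral divisor $D$ supported on $\partial$. For divisible $j$, the $j$th power of this bundle is generated by the elements of $\cS$ of degree $(jm,j\la)$. These are sums of products of sections of $L$, so the slice is $\ord D+\bbR^e_{\ge0}$. This proves the claim.

\emph{Step 3: passage to the orbit space.} Write $\xi=\sum n_i(\sigma_i\otimes\{V_i\})^\Gamma$ with a common group $\Gamma$. Replace $V_i$ by a resolution of $(V_i\times_M\wt M)_{\mathrm{red}}$, and $\Gamma$ by $\Gamma\times\Gamma_1$. This does not change $\xi$, since quotient singularities are rational. Now each $V_i$ maps to the reduced preimage $\wt Y$ of $Y$. We may assume that $\Gamma$ is transitive on the components of $V_i$, and that $V_i$ dominates $Y$. We may also replace $V_i$ by a smooth model of its rational quotient by $A_Y^\circ$, because $V_i$ is birationally the product of this quotient and a torus. Then a general orbit of $V_i$ maps injectively.

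Let $\Delta$ be the polytope of a general point of $\wt Y$, and let $Q$ be a model of $\wt Y/A$ as in Step~2. Choose smooth projective models $Q_i\to Q$ of $V_i/A$. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $\wt Y$, and put
\[
\alpha=\sum n_i(\sigma_i\otimes\{Q_i\})^{\Gamma_0}\in K_\Gamma(Q)\,.
\]
By \eqref{eq:QR}, the Hilbert function of $\xi$ is
\[
H_\alpha(m,\la)=1_\Delta(\la/m)\,\chi(Q,\alpha\otimes L_{m,\la})^\Gamma\,.
\]
Generically, $\wt Y\to Y$ is a Galois cover with group $\Gamma/\Gamma_0$, and $\wt Y\dashrightarrow Q$ is a torsor under $A/A_Y^\circ$. The classes $\xi$ and $\alpha$ have the same pull-back there. So $\rk\xi=0$ implies that $\alpha$ vanishes on a dense open subset of $Q$. By d\'evissage, $\alpha$ is an integral combination of classes $\sigma\otimes\{Q'\}$, where $Q'$ resolves the $\Gamma$-orbit of an irreducible subvariety of $Q$ of smaller dimension.

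\emph{Step 4: limits of orbits.} It remains to realize $H_{\sigma\otimes\{Q'\}}$ by varieties of dimension less than $\dim Y$. Let $\cX\subset Q\times\wt Y$ be the closure of the graph of $\wt Y\dashrightarrow Q$. Fix a rational $\theta\in\Delta$. A good quotient maps closed invariant sets to closed sets. So the semistable part of $\cX$ maps onto the graph of $Q\to\wt M_\theta$. Consequently, each fiber $\cX_z$ contains exactly one orbit $O$ with $\theta\in\Delta^\circ(O)$.

Thus the sets $\Delta^\circ(O)$, for $O\subset\cX_z$, partition $\Delta$. The faces of $\Delta(O)$ are the polytopes of the orbits in $\bar O$. By inclusion-exclusion, $1_\Delta=\sum_jm_j1_{\Delta_j}$, where the $\Delta_j$ are the polytopes of the orbits in $\cX_z$ and $m_j\in\bbZ$.

These polytopes are constant for $z$ in a dense open subset of $Q'$. Over it, the orbits with polytope $\Delta_j$ form an $A\times\Gamma$-variety with orbit space birational to $Q'$. Let $V'_j\to\wt Y$ be a smooth projective model of it. For $\theta\in\Delta_j$, the induced map $Q'\to\wt M_\theta$ is the one coming from $Q$. By \eqref{eq:QR}, the function $H_{\sigma\otimes\{Q'\}}$ is the Hilbert function of $\sum_jm_j(\sigma\otimes\{V'_j\})^\Gamma$. Finally, $\dim V'_j\le\dim Q'+\dim\Delta<\dim Y$.
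\end{proof}

\subsubsection*{The degree formula}

\begin{lem}\label{lem:F}
If $Y$ is irreducible and $\xi\in\cF_j(Y)$ has $\rk\xi=0$, then $\xi$ is equivalent to an element of $\cF_j(Y')$ for some closed $Y'\subsetneq Y$.
\end{lem}

\begin{proof}
If $j<\dim Y$, no cycle in $\xi$ dominates $Y$, and there is nothing to prove.

Suppose that $j>\dim Y$. By Lemma~\ref{lem:twisted}, it suffices to show that every $\xi'\in\cT(Y')$ is equivalent to an element of $\cF_{\dim Y'+2}(Y')$, for any closed $Y'$. We may assume that $Y'$ is irreducible. Then $\rk\xi'\in\Rep(\Gamma_{Y'})$. By Lemma~\ref{lem:fibers}, we can make this rank zero by subtracting classes $\{Y'_F\}$ with $F$ standard, and $\dim Y'_F\le\dim Y'+2$. Now use Lemma~\ref{lem:twisted} and noetherian induction.

Suppose that $j=\dim Y$. We compute in $K_A(M)$, modulo the groups $\cF_j(Y')$. Write $Y$ birationally as $A/A_Y\times Q$. A dominant cycle $V$ of dimension $j$ is birational to $A/A_V\times Q'$. Its map to $Y$ is given by a map $Q'\dashrightarrow Q$ of some degree $k$, and a rational map $h$ from $Q'$ to the torus $A/A_Y$. Put $F=A_Y/A_V$. We claim that $\{V\}\equiv k\{Y_F\}$.

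Write $\bbC(Q')=\bbC(Q)[z]/(b)$ with $b$ monic, and represent the coordinates of $h$ by polynomials $h_i(z)$. Replace $b$ and $h_i$ by
\[
s\,b(z)+(1-s)\prod_{i=1}^k(z-i)\qquad\text{and}\qquad s\,h_i(z)+1-s\,,\qquad s\in\bbA^1\,.
\]
This gives a variety which is finite and \'etale over an open subset of $Y\times\bbA^1$ meeting both $Y\times\{0\}$ and $Y\times\{1\}$. Its fiber at $s=0$ is birational to $k$ copies of $Y_F$, and its fiber at $s=1$ is birational to $V$.

Complete this family over $Y\times\bbA^1$, and apply semistable reduction \cite{KKMS73}. This is equivariant, since it consists of a resolution, a base change, a normalization and a toroidal modification. We obtain a flat projective family over a connected curve, whose fibers are reduced simple normal crossing divisors. All fibers have the same Hilbert function, so their structure sheaves have the same class in $K_A(M)$. The class of a fiber is the alternating sum of the classes of its closed strata. Over $s=0$ and $s=1$, the strata dominating $Y$ correspond to the points of the normalization above the generic point of $Y\times\{s\}$. So they are birational to the components described above. This proves the claim.

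Since $\rk\{V\}=k\rk\{Y_F\}$, we get $\xi\equiv\sum n_F\{Y_F\}$ with $\sum n_F\,\bbC[F]=0$ in $\Rep(\Gamma_Y)$. But $\{Y_F\}=(\bbC[F]\otimes\{Y_{\Gamma_Y}\})^{\Gamma_Y}$, so the sum vanishes.
\end{proof}

\begin{thm}\label{thm:degree}
Let $Y\subset M$ be irreducible and closed. If $\eta\in\cH_k(Y)$ has $\rk\eta=0$, then $\eta$ is equivalent to an element of $\cH_k(Y')$ for some closed $Y'\subsetneq Y$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:graded}, $\eta=\sum_j(1-q)^j\xi_j$ with $\xi_j\in\cF_j(Y)$, and each $\xi_j$ has rank zero. By Lemmas~\ref{lem:F} and \ref{lem:graded}, $\eta$ is equivalent to an element of some $\cG_k(Y')$. Now apply Lemma~\ref{lem:selfdual}.
\end{proof}

\section{Changing the class of a resolution}

In this section we show that, over the flexible Schubert subvarieties of $X$, the effect of any blow-up on the class of a resolution can be undone by further blow-ups.

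\subsubsection*{Flexible elements}
Let $v\le w$ and $I=\supp v\subset\Pi$. The weights of the cell $X(v)^\circ$ generate $\bbZ I$. So the generic stabilizer of $X(v)$ is the torus $S=\bigcap_{\alpha\in I}\ker\alpha\subset A$, and $c(X(v))=\ell(v)-|I|=c(v)$. Put
\[
r(v)=c(w)-c(v)\,.
\]

The flag variety $M_I=P_IP_J/P_J$ is a component of $M^S$. For $\nu$ in an open cone of cocharacters of $S$, it is the \emph{source} of $\nu$, which means that $\lim_{s\to0}\nu(s)x\in M_I$ for $x$ in an open neighborhood of $M_I$. Hence $X\cap M_I$ is the image of an open subset of $X$. It is therefore a Schubert variety $X(\hat v)$, where $\hat v$ is the largest element below $w$ with support $I$. We have
\begin{equation}\label{eq:r}
r(v)=r(\hat v)+\ell(\hat v)-\ell(v)\,.
\end{equation}

\begin{dfn}
The element $v\le w$ is flexible if $r(v)\ge3$, or if $r(v)=2$ and $v=\hat v$. Let $\Xf$ be the union of the varieties $X(v)$ with $v$ flexible, and let $\Xr=X\setminus\Xf$.
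\end{dfn}

Note that $\Xf$ has codimension at least three in $X$. By \eqref{eq:r}, if $v$ is not flexible, then
\begin{equation}\label{eq:rigid}
r(\hat v)\le1\qquad\text{and}\qquad\ell(\hat v)-\ell(v)\le2-r(\hat v)\,.
\end{equation}

A neighborhood of $v$ in $X$ is isomorphic to $X(v)^\circ\times N_v$, where $N_v=X\cap B^-vP_J/P_J$. The affine variety $N_v$ is unirational, since Richardson varieties in $G/B$ are rational \cite{D85}. If $v=\hat v$, then the cocharacters $\nu$ above contract $N_v$ to a point. The field $\bbC(N_v)^S$ has transcendence degree $r(v)$. By the theorems of L\"uroth and Castelnuovo,
\begin{equation}\label{eq:rational}
\bbC(N_v)^S\text{ is purely transcendental if }r(v)\le2\,.
\end{equation}

\subsubsection*{Subvarieties of resolutions}
We say that an irreducible variety over $X$ \emph{occurs} if it is birational over $X$ to a subvariety of a resolution of $X$. The first part of the next lemma is the going-down argument of Koll\'ar and Szab\'o \cite[Appendix]{RY00}.

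\begin{lem}\label{lem:lift}
{\rm (1)} Let $V'\to V$ be projective and birational. Every irreducible subvariety $V_0\subset V$ meeting the smooth locus is the birational image of a subvariety of $V'$.

{\rm (2)} If $V$ occurs, then so does every irreducible subvariety meeting its smooth locus.

{\rm (3)} If $V$ occurs, $A_V$ is connected, and $r=c(X)-c(V)\ge1$, then $V\times\bbA^{r-1}$ occurs, with trivial action on the second factor.
\end{lem}

\begin{proof}
(1) If $V_0\ne V$, a suitable semi-invariant section of an ample bundle cuts out a prime divisor $V_1\supset V_0$ which is smooth at the generic point of $V_0$. The rational section $V\dashrightarrow V'$ is defined at the generic point of $V_1$, so it restricts to a rational section over $V_1$. Repeating this, we get a rational section over $V_0$.

(2) After blow-ups, some resolution contains a smooth model of $V$ which dominates a completion of $V$. Apply (1).

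(3) Take a smooth model of $V$ inside a resolution, and blow it up. The exceptional divisor $E$ has $c(E)\ge c(X)-1$. The normal bundle is generically a sum of characters, so $E$ is birational to the product of $V$ and a torus on which $A$ acts by translations. The image of $A_V$ is a subtorus of codimension $c(E)-c(V)\ge r-1$. So we can choose coordinates on the torus of which the first $r-1$ are $A_V$-invariant. Multiplying them by semi-invariant functions on $V$, we make them $A$-invariant. Thus $E$ is birational to the product of $V\times\bbA^{r-1}$ and an $A$-module. Apply (2) to the origin of that module.
\end{proof}

\begin{prop}\label{prop:occur}
Let $Y\subset\Xf$ be irreducible and closed, of codimension $n$ in $X$. For every standard fiber $F$ of $\Gamma_Y$, we have $\dim F\le n-2$, and $Y_F$ occurs.
\end{prop}

\begin{proof}
By Borel's fixed point theorem, a $B$-equivariant resolution of a Schubert variety has an equivariant section over each cell. So it contains a birational copy of every irreducible subvariety.

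Choose a flexible $v$ with $Y\subset X(v)$. We first show that $X(v)\times\bbA^2$ occurs. If $r(v)\ge3$, this follows from Lemma~\ref{lem:lift}. Let $r(v)=2$ and $v=\hat v$, and split $A=A'\times S$. As $A'$ acts generically freely on $X(v)$, the variety $X$ is birational to $X(v)\times N_v$, with $A$ acting on $N_v$ through $S$ only. By \eqref{eq:rational}, $N_v$ is birational to $S'\times\bbA^2$, where $S'$ is a quotient torus of $S$.

Choose a basis of the cocharacter lattice of $S'$ consisting of cocharacters which contract $N_v$. It embeds $S'$ in an affine space $\bbA^k$. Every nonconstant semi-invariant regular function on $N_v$ is then a rational function on $\bbA^2$ times a monomial vanishing at $0\in\bbA^k$. So the birational map $X(v)\times\bbA^k\times\bbA^2\dashrightarrow X$ is defined at the generic point of $X(v)\times\{0\}\times\bbA^2$, and restricts there to the projection onto $X(v)$. Completing and resolving its graph, we see that $X(v)\times\bbA^2$ occurs.

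Let $F$ be attached to $\sigma$, and extend $\sigma$ from $A_Y$ to a character $\la$ of $A$. Since $S\subset A_Y$ is connected, $\la$ is trivial on $S$. So $\la$ is the weight of a rational function on $X(v)$. Therefore $X(v)\times\bbA^2$ is birational to $V\times\bbA^1_\la\times\bbA^1$, where $V$ is a $B$-equivariant resolution of $X(v)$. By Lemma~\ref{lem:lift}~(2), the variety $Y_1=Y\times\bbA^1_\la\times\bbA^1$ occurs. If $\dim F\le1$, then $Y_F$ is birational to a subvariety of $Y_1$ dominating $Y$, so it occurs. Also $n\ge3$.

If $\dim F=2$, then $A_Y\cong\bbZ/5$. Thus $Y\ne X(v)$ and $n\ge4$. Moreover, $Y_1$ has trivial generic stabilizer, and $c(X)-c(Y_1)=n-2\ge2$. By Lemma~\ref{lem:lift}, $Y_1\times\bbA^1$ occurs, and hence so does $Y_F$.
\end{proof}

\subsubsection*{Corners}
Let $Z$ be a resolution of $X$. A \emph{modification over} a closed subset of $X$ or of $Z$ is a sequence of blow-ups whose centers are smooth, irreducible, and lie over that subset. A \emph{corner} is a smooth irreducible closed subvariety of codimension $m\ge2$ which is contained in $m$ divisors that are smooth and transversal along it.

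\begin{lem}\label{lem:corner}
Let $C\subset Z$ be smooth, irreducible and closed, of codimension $m\ge2$.

{\rm (1)} Some modification over $C$ contains a corner mapping birationally onto $C$.

{\rm (2)} Let $\mathcal B_{m-2}\subset\cP_{m-2}$ consist of the products $[2]^i[3]^j$ with $i+2j=m-2$, together with $(2[2]^2-[3])[3]^{j-1}$ if $m-2=2j>0$. If $C$ is a corner, then some modification over $C$ contains pairwise disjoint corners $C_\beta$ of codimension two, indexed by $\beta\in\mathcal B_{m-2}$, which lie over $C$ and satisfy $\mc{C_\beta}=\beta\mc C$ in $K_A(C)[q]$.
\end{lem}

\begin{proof}
(1) Suppose that $C$ lies in $k<m$ divisors which are smooth and transversal along it. Let $N'$ be the subbundle of the normal bundle tangent to all of them, and choose a rational section of $\bbP(N')$. Blowing up a smooth center properly contained in $C$ preserves transversality, and replaces $N'$ by a twist of its pull-back. So we may assume that the section is regular. Now blow up $C$, and replace $C$ by this section. It lies in the $k$ strict transforms and in the exceptional divisor, and these are transversal. Start with $k=0$ and repeat.

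(2) The normal bundle is a sum $L_1\oplus\dots\oplus L_m$. After blowing up $C$, each subbundle $\bbP(\bigoplus_{i\in K}L_i)$ with $0<|K|<m$ is a corner. Taking $|K|=1$ and repeating, we get any number of disjoint copies of $C$. We use one copy for each $\beta$. Taking $|K|=2$ or $3$ multiplies the class by $[2]$ or $[3]$, and lowers the codimension by $1$ or $2$. If we take $\bbP(L_1\oplus L_2\oplus L_3)$ and then blow up $\bbP(L_1)$ and $\bbP(L_2)$, its strict transform is again a corner. In this case the class is multiplied by $[3]+2q=2[2]^2-[3]$.
\end{proof}

\begin{thm}\label{thm:change}
Let $Z$ be a resolution of $X$, let $Y\subset\Xf$ be closed, and let $\eta\in\cH_{d-2}(Y)$. There is a modification $Z'\to Z$ over $Y$ such that $\mc{Z'}=\mc Z+q\eta$ in $K_A(M)[q]$.
\end{thm}

\begin{proof}
We use noetherian induction on $Y$, for all $Z$ at once. We may assume that $Y$ is irreducible, of codimension $n$. By \eqref{eq:blow}, a modification over $Y$ with centers $V_i$ of codimensions $m_i$ adds $q\kappa$ to $\mc Z$, where
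\[
\kappa=\sum_i[m_i-1]\mc{V_i}\in\cH_{d-2}(Y)\,.
\]
It suffices to find a modification with $\rk\kappa=\rk\eta$. Indeed, by Theorem~\ref{thm:degree}, the class $\eta-\kappa$ is then equivalent to one over a smaller subset, and the induction hypothesis applies.

\emph{Step 1: corners with standard fibers.} Let $F$ be a standard fiber. By Proposition~\ref{prop:occur}, some resolution contains a smooth model of $Y_F$ of codimension at least two, which we may assume to dominate $Y_F$. Blow it up. The exceptional divisor $E_F$ maps to $Y_F$, and this map has a rational section. Repeating the construction with that section gives infinitely many such divisors. So we can choose the $E_F$ to define distinct valuations.

Starting from $Z$, resolve the center of one of these valuations and blow it up, and repeat. After finitely many steps the center is a divisor \cite[Lemma 2.45]{KM98}. In this way a modification over $Y$ contains divisors $E'_F$ birational to all the $E_F$. After a further modification over $Y$, they are smooth and pairwise disjoint, and $E'_F$ dominates $E_F$. By Lemma~\ref{lem:lift}~(1), $E'_F$ contains a subvariety mapping birationally onto $Y_F$. We resolve it and apply Lemma~\ref{lem:corner}.

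The result is a modification over $Y$ containing pairwise disjoint corners $C_{F,\beta}$ of codimension two, for $\beta\in\mathcal B_{n-2-\dim F}$, with
\[
\rk\mc{C_{F,\beta}}=(1-q)^{\dim Y}\beta\,\chi_Y(F')\,.
\]
Here $F'$ is smooth and maps birationally to $F$. So $F'=F$ if $\dim F\le1$. If $\dim F=2$, then $\chi_Y(F')-\chi_Y(F)$ is $q$ times a permutation character.

\emph{Step 2: the resulting ranks.} Blowing up a corner $C$ of codimension two adds $\mc C$ to $\kappa$, and produces a new corner isomorphic to $C$. So we can add to $\kappa$ any nonnegative integral combination of the classes $\mc{C_{F,\beta}}$. The ranks of $\eta$ and of the modification in Step~1 both lie in $(1-q)^{\dim Y}\cM_{n-2}$. It therefore suffices to show that the monoid $\cM^+$ generated by the elements $\beta\,\chi_Y(F')$ equals $\cM_{n-2}$.

Put $\epsilon=\chi_Y(O_\sigma)$, and let $i+2j=n-2$. The fiber $O_\sigma$ gives $[2]^i[3]^j\epsilon\in\cM^+$. Since $\chi(C_2)=-[2]$, the fiber $O_\sigma\times C_2$ gives the negatives of these elements for $i\ge1$. If $n-2=2j$, then
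\[
-[3]^j\epsilon=(2[2]^2-[3])[3]^{j-1}\epsilon-2[2]^2[3]^{j-1}\epsilon\in\cM^+\,.
\]
So $\cM^+$ contains the group $\cM^{\mathrm{rat}}$ generated by $\cP_{n-2}$ times rational characters. Hence it contains every $\beta\,\chi_Y(F)$. The set of these elements is stable under Galois conjugation, and the sum over a Galois orbit lies in $\cM^{\mathrm{rat}}$. So each of them is invertible in $\cM^+$, and $\cM^+$ is a group. By Lemma~\ref{lem:fibers}, it equals $\cM_{n-2}$.
\end{proof}

\section{KL-Schubert classes and equivariant resolutions}

In this section we show that no cancellation is possible over $\Xr$, and prove the main theorem.

\subsubsection*{Fibers of a resolution}
The following limit argument is due to Weber \cite{We17}, see also \cite{FRW21}.

\begin{lem}\label{lem:limit}
Let $f\colon Z\to X$ be a resolution with $\mc Z=\cI_w$, and let $M_0\subset M$ be the source of a cocharacter $\nu$. Then, in the non-equivariant group $K(M_0)_\bbQ[q]$,
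\[
\MC_{-q}[f^{-1}(M_0)\to M_0]=\sum_{v\le w}P_{v,w}\MC_{-q}[X(v)^\circ\cap M_0\to M_0]\,.
\]
\end{lem}

\begin{proof}
Let $V$ be smooth and projective over $M$. Let $V_j$ be the components of $V^\nu$ over $M_0$, with normal bundles $N_j$. Restrict $\mc V$ to $\nu$ and to $M_0$, and divide by $\la_{-1}$ of the conormal bundle of $M_0$. By localization, the result is the sum of the push-forwards of $\la_{-q}(\Omega_{V_j})\la_{-q}(N_j^\vee)/\la_{-1}(N_j^\vee)$. Let the equivariant parameter tend to infinity. The limit is $\sum_jq^{n_j}\MC_{-q}[V_j\to M_0]$, where $n_j$ is the number of negative weights of $N_j$.

By the Bia\l ynicki-Birula decomposition for $s\to\infty$, the preimage of $M_0$ in $V$ is a disjoint union of $\bbA^{n_j}$-bundles over the $V_j$. So the limit is the class of this preimage. By additivity, this holds for every variety $V$ over $M$. Apply it to both sides of $\mc Z=\cI_w$.
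\end{proof}

\begin{lem}\label{lem:BBD}
Let $f\colon Z\to X$ be a resolution, and let $x\in X(v)^\circ$. Suppose that $f^{-1}(x)$ has no odd rational cohomology. Then its Euler characteristic is at least $P_{v,w}(1)$. If equality holds, then $f$ is small over a neighborhood of $x$.
\end{lem}

\begin{proof}
By the decomposition theorem \cite{BBD82}, $Rf_*\bbQ[d]$ is a sum of shifted intersection complexes, one of which is $\mathrm{IC}_X$. This gives the inequality.

Shrink $X$ around $x$ so that every component of every locus $\{y\mid\dim f^{-1}(y)\ge i\}$ contains $x$. If $f$ is not small, choose such a component $Y$, with $i>0$, for which $\delta=2i+\dim Y-d\ge0$ is maximal. Then $Rf_*\bbQ[d]$ lies in perverse degrees at most $\delta$. At a general point of $Y$, the summands with support larger than $Y$ therefore have stalks in degrees less than $\delta-\dim Y=2i-d$. So the local system $R^{2i}f_*\bbQ$ on a dense open subset of $Y$ comes from summands with support $Y$. It is the permutation system of the largest components of the fibers, so it contains the constant system. Thus $\mathrm{IC}_Y[-\delta]$ is a summand. Its stalk at $x$ is nonzero, and the inequality is strict.
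\end{proof}

\begin{lem}\label{lem:even}
Let $f\colon Z\to X$ be a resolution, and let $u=\hat u$ satisfy $r=r(u)\le1$. For all $x\in X(u)$ outside a closed subset of codimension at least $3-r$ in $X(u)$, the fiber $f^{-1}(x)$ has no odd rational cohomology.
\end{lem}

\begin{proof}
Let $I=\supp u$, let $S$ be the generic stabilizer of $X(u)$, and choose a cocharacter $\nu$ of $S$ with source $M_I$ and with $Z^\nu=Z^S$. Let $Z_j$ be the components of $Z^S$ over $X(u)$. As in Lemma~\ref{lem:limit}, the fiber $f^{-1}(x)$ is filtered by affine bundles over the fibers $(Z_j)_x$. So it suffices to show that $(Z_j)_x$ has dimension at most one and $H^1((Z_j)_x,\bbQ)=0$.

Let $X^+\subset X$ be the open set attracted to $X(u)$. The limit map $X^+\to X(u)$ is affine, and it is the quotient by $S$. Linearize an ample bundle on $Z$ so that $S$ acts trivially on it along $Z_j$. Let $Q_j$ be the corresponding quotient of $f^{-1}(X^+)$ by $S$, taken relative to $X(u)$. It is normal and projective over $X(u)$, and it contains $Z_j$. Since $S$ is connected, $\bbC(Q_j)$ is algebraically closed in $\bbC(X)^S$.

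By \eqref{eq:rational}, $\bbC(X)^S$ is the function field of $X(u)\times\bbP^r$. So there is a resolution $Q$ of $X(u)\times\bbP^r$ with a surjective morphism $Q\to Q_j$ over $X(u)$, and this morphism has connected fibers. The fibers $Q_x$ have dimension at most one outside a subset of codimension at least $3-r$. As $X(u)$ has rational singularities, the higher direct images of $\cO_Q$ vanish. So such a fiber is a point or a tree of rational curves, and $H^1(Q_x,\bbQ)=0$. The Leray spectral sequence gives $H^1((Q_j)_x,\bbQ)=0$. For projective varieties of dimension at most one, this vanishing passes to closed subvarieties, and hence to $(Z_j)_x$.
\end{proof}

\subsubsection*{The main theorem}

\begin{thm}\label{thm:main}
For a Schubert variety $X=X(w)\subset G/P_J$, the following are equivalent.
\begin{enumerate}
\item There is a $T$-equivariant resolution $Z\to X$ with $[Z]=\KL_w$ in $\fh_T(G/P_J)$.
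\item There is such a resolution which is an isomorphism over the smooth locus of $X$.
\item The open set $\Xr$ has a small resolution.
\end{enumerate}
\end{thm}

\begin{proof}
The center of $G$ acts trivially on any $T$-equivariant resolution. By Lemma~\ref{lem:RR}, the equality $[Z]=\KL_w$ is equivalent to $\mc Z=\cI_w$. Clearly (2) implies (1).

Assume (3). By Lemma~\ref{lem:extend}, there is a strict $B$-equivariant resolution $Z_0$ of $X$ which is small over $\Xr$. Let $Y=\Xf\cap\mathrm{Sing}\,X$. By Proposition~\ref{prop:B},
\[
\mc{Z_0}-\cI_w=\sum_{X(v)\subset Y}p_v\cI_v\,,\qquad p_v\in q\cP_{d-\ell(v)-2}\,.
\]
By Lemma~\ref{lem:selfdual}, this is the image of $q\eta$ for some $\eta\in\cH_{d-2}(Y)$. Theorem~\ref{thm:change}, applied to $-\eta$, gives (2).

Assume (1), and denote the resolution by $f$. For $x\in X(v)^\circ$, let $\varphi(x)$ be the Euler characteristic of $f^{-1}(x)$ minus $P_{v,w}(1)$. This defines a constructible function on $X$.

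Fix a cell $X(v)^\circ\subset\Xr$, and put $u=\hat v$, $I=\supp v$ and $r=r(u)$. Then $r\le1$ by \eqref{eq:rigid}. Apply Lemma~\ref{lem:limit} to $M_I$, pass to normalized Hirzebruch classes, and set $q=1$. By \cite{BSY10}, we find that the Chern-Schwartz-MacPherson class of $\varphi|_{X(u)}$ vanishes in $H_*(M_I,\bbQ)$.

Suppose that the support of $\varphi|_{X(u)}$ has codimension at most $2-r$ in $X(u)$. By Lemmas~\ref{lem:even} and \ref{lem:BBD}, $\varphi$ is positive at a general point of each largest component of the closure of this support. The top term of the Chern-Schwartz-MacPherson class is then a nonzero effective cycle, which is a contradiction.

So, by \eqref{eq:rigid}, $\varphi$ vanishes at a general point of $X(v)^\circ$. By Lemmas~\ref{lem:even} and \ref{lem:BBD}, $f$ is small near that point. Thus $f$ is small over an open set $\Omega$ which meets every cell of $\Xr$. Since $B\Omega\supset\Xr$, Lemma~\ref{lem:extend}~(1) gives (3).
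\end{proof}

\begin{rema}\label{rem:ss}{\rm
The theorem holds for semisimple $G$ as well. The proof that (1) implies (3) did not use simplicity. For the converse, write $X$ as a product of Schubert varieties $X_i$ of simple groups. The set $\Xr$ contains the product of $X_i^{\mathrm{rig}}$ with the open cells of the other factors. So a $B$-equivariant small resolution of $\Xr$ gives one of each $X_i^{\mathrm{rig}}$. Now take the product of the resulting resolutions of the $X_i$.}
\end{rema}

The resolutions in Theorem~\ref{thm:main} compute the Kazhdan-Lusztig polynomials in the same way as small resolutions do. If they are not small, they have fixed components of positive dimension.

\begin{cor}
Let $f\colon Z\to X(w)$ be a $T$-equivariant resolution with $[Z]=\KL_w$. Then $\chi(f^{-1}(v))=P_{v,w}(q)$ for all $v\le w$. If $Z^T$ is finite, then $f$ is small.
\end{cor}

\begin{proof}
Each fixed point $v$ is the source of a generic cocharacter, so the first claim follows from Lemma~\ref{lem:limit}. If $Z^T$ is finite, then $f^{-1}(v)$ is paved by affine spaces. By Lemma~\ref{lem:BBD}, $f$ is small near every fixed point, and hence everywhere.
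\end{proof}

\begin{exa}\label{exa:quadric}{\rm
Let $M$ be the variety of pairs consisting of a line and a hyperplane containing it in $\bbC^5$, and let $E_\bullet$ be the standard flag. The pairs for which the line lies in $E_4$ and the hyperplane contains $E_1$ form a Schubert variety
\[
X=\{x_2y_2+x_3y_3+x_4y_4=0\}\subset\bbP^3\times\bbP^3\,,
\]
with coordinates $x_1,\dots,x_4$ and $y_2,\dots,y_5$. It has dimension five and complexity one, so $\Xr=X$. Its only singular point is the vertex of a quadric cone of rank six. This point is factorial, so $X$ has no small resolution. By Theorem~\ref{thm:main}, the KL-Schubert class of $X$ is not the class of any $T$-equivariant resolution.

The preimage of $X$ in $SL_5/B$ has the same singularity up to a smooth factor, and it has no small resolution either. Nevertheless, by Theorem~\ref{thm:GB} below, its KL-Schubert class is the class of a $T$-equivariant resolution.}
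\end{exa}

\section{Complete flag varieties}

In this section $M=G/B$. We show that Bott-Samelson resolutions are close to being small over $\Xr$, and deduce a formula which holds for every $w$.

\begin{lem}\label{lem:BS}
The fibers of a Bott-Samelson resolution of $X$ over $\Xr$ have dimension at most one.
\end{lem}

\begin{proof}
Fix a reduced word for $w$. Let $v$ be non-flexible, let $I=\supp v$, and let $F$ be the fiber over $v$. The letters belonging to $I$ form a subword, of length $\ell(\hat v)+k$, say. Its Bott-Samelson variety $Z_I$ maps onto $X(\hat v)$. Let $e$ be the number of the remaining letters minus the number of distinct ones among them. Then $r(\hat v)=e+k$, which is at most one by \eqref{eq:rigid}.

Suppose that $e=0$. Each letter $s\notin I$ occurs at most once. A point $[g_1,\dots,g_d]$ of $F$ has $g_1\cdots g_d\in P_I\subset P_{\Pi\setminus\{s\}}$, so its coordinate at the position of $s$ lies in $B$. Hence $F\subset Z_I$. If $v=\hat v$, then $\dim F=k\le1$. Otherwise the preimage of $X(v)^\circ$ is not dense in $Z_I$, so $\dim F\le\ell(\hat v)+k-1-\ell(v)\le1$ by \eqref{eq:rigid}.

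Suppose that $e=1$. Then $k=0$ and $\ell(\hat v)-\ell(v)\le1$. So exactly one subword of the $I$-subword has product $v$. One letter $s\notin I$ occurs twice, and the others at most once. The fixed points of $F$ are the subwords with product $v$. Such a subword uses no letter outside $I$, except possibly both copies of $s$. In that case $v=xsysz$ with $x,y,z\in W_I$, so $sys\in W_I$. Both $y$ and $sys$ fix the fundamental weight of $s$. Hence $y$ fixes the simple root of $s$, and $sys=y$. Thus $v=xyz$, which determines the subword. So $F$ has at most two fixed points. A projective variety of dimension $m$ with a linear torus action has at least $m+1$ fixed points, so $\dim F\le1$.
\end{proof}

For $v<w$ with $\ell(v)=\ell(w)-2$, the slice $N_v$ is a surface which is smooth or has a rational singularity at $v$. Let $n_v$ be the number of exceptional curves in its minimal resolution.

\begin{thm}\label{thm:GB}
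Every Schubert variety $X(w)\subset G/B$ has a strict $T$-equivariant resolution $Z$ with
\[
[Z]=\KL_w+\mu^{-2}\sum_{v<w,\;\ell(v)=\ell(w)-2}n_v\KL_v\quad\text{in }\fh_T(G/B)\,.
\]
The class $\KL_w$ itself is the class of a $T$-equivariant resolution if and only if all $n_v$ vanish. In types $A$, $D$ and $E$ this holds for every $w$.
\end{thm}

\begin{proof}
Restrict a Bott-Samelson resolution to $\Xr$, and run the minimal model program over $\Xr$ \cite{KM98}. By a theorem of Ando, a birational $K$-negative extremal contraction of a smooth variety, with fibers of dimension at most one, has a smooth target; see \cite{An85} and \cite[Theorem 4.1]{AW98}. By Lemma~\ref{lem:BS}, this applies at each step. The contractions are $B$-equivariant, since $B$ is connected. So we reach a $B$-equivariant resolution of $\Xr$ with relatively nef canonical class and with fibers of dimension at most one. It is strict by the negativity lemma. By Lemma~\ref{lem:extend}~(2), it extends to a strict $B$-equivariant resolution $f\colon Z_0\to X$.

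We compute the polynomials $p_v$ of Proposition~\ref{prop:B} for $v\in\Xr$. Put $n=d-\ell(v)$. If $n=1$, then $p_v=0$. If $n=2$, then $f$ restricts to the minimal resolution of $N_v$, so $\chi(f^{-1}(v))=1+n_vq$. As $P_{v,w}=1$, we get $p_v=n_vq$. If $n\ge3$, then \eqref{eq:pv} and descending induction give
\[
p_v=\chi(f^{-1}(v))-P_{v,w}-q\sum_{\ell(u)=d-2}n_uP_{v,u}\,.
\]
Each term has degree less than $n/2$, so $p_v=0$.

The remaining terms of $\mc{Z_0}$ lie over $\Xf\cap\mathrm{Sing}\,X$. We remove them by Theorem~\ref{thm:change}, as in the proof of Theorem~\ref{thm:main}. This gives $\mc Z=\cI_w+q\sum n_v\cI_v$. Since $a^2q=\mu^{-2}$, Lemma~\ref{lem:RR} gives the stated formula.

If some $n_v$ is nonzero, then $\Xr$ is singular in codimension two. It then has no small resolution, and Theorem~\ref{thm:main} gives the second claim. Finally, $P_{v,w}=1$ in codimension at most two, so $X(w)$ is rationally smooth there. In simply laced types, rationally smooth points are smooth by Peterson's theorem \cite{CK03}. Hence all $n_v$ vanish.
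\end{proof}

\end{document}
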